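# Quantum-Classical Correspondence in Energy Space: Optimal Error Bounds for Interacting Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conservative system of $N$ interacting spins of size $l$ is considered, with effective Planck constant $\hbar=[l(l+1)]^{-1/2}$. The local density of states (LDOS) and the shape of eigenfunctions (EF) are proved to follow their classical counterparts, with no assumption of chaos. For large $N$ the result holds for every single basis state of extensive energy variance, in energy windows of width $O(\hbar)$. The relative error in the bulk is $O(\hbar^2/\sqrt N)$, uniformly in both parameters. The leading correction is computed and shows that this order is optimal. For two spins, the distance between the quantum and classical cumulative LDOS is exactly of order $\hbar^{2/3}$.

## I. Introduction

When an interaction is added to an integrable system, each unperturbed state spreads over many exact eigenstates, and conversely. The LDOS and the shape of EF describe these two expansions. Classical counterparts of both were proposed in Ref. [1]. Borgonovi, Guarneri and Izrailev [2] computed them for the two-spin model of Feingold and Peres [3] and found close numerical agreement with averaged quantum data.

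The classical profiles were later derived as phase-space integrals at leading semiclassical order [4,5]. Interference and Airy tails were analyzed for one degree of freedom [6]. The work closest to ours is that of Benet, Borgonovi, Izrailev and Santos [7], who observed the correspondence numerically in chains of spins, even for $l=2$. These works give no error bounds.

Rigorous results cover two separate limits. For large $l$, the evolution of local observables becomes classical uniformly in $N$ [8]; this does not control spectral distributions of the total energy. For large $N$, the LDOS of a product state becomes Gaussian [9]. If the variance is extensive, its cumulative distribution is within $O(N^{-1/2})$ of the Gaussian one (Ref. [10], Theorem 1, based on Ref. [11]). That bound does not improve with $l$, and it does not control the density in narrow windows.

In this paper we treat both limits together. The main step is a bound on the survival amplitude of a basis state that is exponentially small in $N$, decays as any prescribed power of time, and holds up to classical times of order one. We also treat the original two-spin model, where the error obeys a different law.

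## II. The model

Let $\vec S_j=\hbar\vec L_j$, where the $\vec L_j$ are spin-$l$ matrices. Then $\vec S_j^{\,2}=1$ and $\|S_j^a\|\le1$. The Hamiltonian is

$$H=H_0+V=\sum_jB_jS_j^z+\sum_{j<k}J_{jk}S_j^xS_k^x,\tag1$$

with $J_{jk}=J_{kj}$, $J_{jj}=0$, and the unit of energy chosen so that

$$|B_j|\le1,\qquad\sum_k|J_{jk}|\le1.\tag2$$

This includes the chains of Ref. [7], where $|J_{jk}|\propto|j-k|^{-\nu}$ with $\nu>1$. The model of Ref. [2], divided by $L^2$, is the case $N=2$, $J_{12}=1$, $B_j=1/L$.

For an eigenstate $|m\rangle=|m_1,\dots,m_N\rangle$ of the $L_j^z$, put

$$z_j=\hbar m_j,\qquad r_j=(1-z_j^2)^{1/2},\qquad E_m^0=\sum_jB_jz_j,\qquad n_j=L_j^z-m_j.$$

The matrix element of $S_j^x$ between $n_j=\nu-\frac12$ and $n_j=\nu+\frac12$ is $a_j(\nu)/2$, where

$$a_j(\nu)^2=r_j^2-2\hbar z_j\nu-\hbar^2(\nu^2-\tfrac14).\tag3$$

Classically, $|m\rangle$ corresponds to the torus $S_j^z=z_j$, $S_j^x=r_j\cos\theta_j$, with independent uniform angles. On this torus $H=E_m^0+v(\theta)$, where

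$$v(\theta)=\sum_{j<k}J_{jk}r_jr_k\cos\theta_j\cos\theta_k.$$

Since $\langle(S_j^x)^2\rangle=r_j^2/2$ exactly, the quantum and classical energy distributions have the same mean $E_m^0$ and the same variance

$$\sigma^2=\tfrac14\sum_{j<k}J_{jk}^2r_j^2r_k^2.$$

For many spins, the only condition on the state will be the one used in Ref. [10]:

$$\sigma^2\ge c_0N.\tag4$$

## III. Quantum-Classical Correspondence for EF and LDOS

Let $H|\alpha\rangle=E_\alpha|\alpha\rangle$. The LDOS of $|m\rangle$ is the measure

$$\mu_m=\sum_\alpha|\langle m|\alpha\rangle|^2\,\delta(E-E_\alpha).$$

Its classical counterpart $\mu_m^{cl}$ is the distribution of $E_m^0+v(\theta)$. No average over basis states is taken. We write $d_K$ for the largest difference between the two cumulative distributions.

To compare densities, fix a Schwartz function $K\ge0$ of unit integral whose Fourier transform is supported in $[-1,1]$. With $K_\delta(E)=K(E/\delta)/\delta$, define

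$$w_m=K_\delta*\mu_m,\qquad w_m^{cl}=K_\delta*\mu_m^{cl}.$$

Let $p_\sigma$ be the centered Gaussian density of variance $\sigma^2$, and let $\Gamma=\sum_{j,k}B_jz_jJ_{jk}^2r_k^2$.

**Theorem 1 (many spins).** *For each $c_0>0$ there are $N_0$ and $\tau_0>0$ with the following property. For all $N\ge N_0$, all $l$, all couplings obeying (2), every basis state obeying (4), and every $\delta\ge\hbar/\tau_0$,*

$$w_m(E)-w_m^{cl}(E)=\frac{\hbar^2\Gamma}{24}\,(K_\delta*p_\sigma''')(E-E_m^0)+O(\hbar^2N^{-3/2})\tag5$$

*uniformly in $E$. Moreover,*

$$\sup_E|w_m-w_m^{cl}|\le\frac{C\hbar^2}{N},\qquad d_K\le\frac{C\hbar}{\sqrt N}.\tag6$$

*The constants depend only on $c_0$ and $K$.*

The densities have height of order $N^{-1/2}$, so the relative error in the bulk is $O(\hbar^2/\sqrt N)$.

This order is attained. Take a nearest-neighbor chain with $B_j=1$, $J_{j,j+1}=\frac12$ and all $z_j\in[\frac14,\frac34]$. Then $\Gamma$ is of order $N$. For large $N$ and $\delta\le\sqrt N$, the first term of (5) has maximum of order $\hbar^2/N$ and dominates the remainder.

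**Theorem 2 (few spins).** *Fix $N\ge2$ and the couplings. Let $z$ range over a compact subset of $(-1,1)^N$ on which $v$ has only nondegenerate critical points. Then, for small $\hbar$,*

$$d_K\le C\hbar^{2/3}\quad(N=2),\qquad d_K\le C\hbar\quad(N\ge3).$$

*There is $\tau_0>0$ such that $\|w_m-w_m^{cl}\|_{L^2}\le C\hbar^{1/3}$ for $\delta\ge\hbar/\tau_0$. For $N=2$ and $(B_1,B_2)\ne0$, one also has $d_K\ge c\hbar^{2/3}$.*

For $N=2$ the nondegeneracy condition holds whenever $J_{12}\ne0$.

## IV. Structure of eigenfunctions

For a set $\mathcal M$ of basis states, define

$$W_m(E)=\frac{w_m(E)}{\sum_{m'\in\mathcal M}w_{m'}(E)},\qquad m\in\mathcal M,$$

and define $W_m^{cl}$ in the same way. If $\mathcal M$ is the whole basis, $W_m(E)$ is the mean of $|\langle m|\alpha\rangle|^2$ over the eigenstates in the window. The function $W_m^{cl}$ is the microcanonical distribution of the actions, sampled at $z=\hbar m$. Summing over $H_0$-shells gives the shape of EF studied in Ref. [2].

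Let $\bar w^{cl}$ be the mean of $w_m^{cl}$ over $\mathcal M$. The triangle inequality gives

$$\sum_{m\in\mathcal M}|W_m-W_m^{cl}|\le\frac{2}{\bar w^{cl}(E)}\cdot\frac1{|\mathcal M|}\sum_{m\in\mathcal M}|w_m-w_m^{cl}|.\tag7$$

Suppose that all states of $\mathcal M$ obey (4), that a fixed fraction of them have $|E_m^0-E|=O(\sqrt N)$, and that $\hbar/\tau_0\le\delta\le\sqrt N$. The estimates of Sec. V give $w_m^{cl}=(K_\delta*p_\sigma)(E-E_m^0)+O(1/N)$. Hence $\bar w^{cl}\ge c/\sqrt N$ for large $N$, and Theorem 1 yields

$$\sum_{m\in\mathcal M}|W_m(E)-W_m^{cl}(E)|\le\frac{C\hbar^2}{\sqrt N}.\tag8$$

The correspondence therefore holds component by component, before any summation over shells.

Few states violate (4). Suppose $\sum_{j<k}J_{jk}^2\ge18c_0N$. The mean of $\sigma^2$ over the basis is then at least $2c_0N$, and changing one $m_j$ changes $\sigma^2$ by at most $\frac14$. By McDiarmid's inequality, the violating fraction is at most $e^{-32c_0^2N}$. Each such state contributes at most $C/\delta$ to the last sum in (7). Thus (8) holds for the whole basis, with $|E|=O(\sqrt N)$, once $N\ge C\ln(2+l)$.

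In the setting of Theorem 2, Eq. (7) shows that $\bar w^{cl}\sum_m|W_m-W_m^{cl}|$ is $O(\hbar^{1/3})$ in $L^2(dE)$.

## V. LDOS structure

We now prove Theorem 1. Introduce

$$\varphi(t)=\langle m|e^{-it(H-E_m^0)}|m\rangle,\qquad\varphi_{cl}(t)=\langle e^{-itv}\rangle_\theta,\qquad\Delta=\varphi-\varphi_{cl}.$$

The physical time is $\hbar t$. Negative $t$ follows by complex conjugation. The appendices establish three estimates.

**(A)** There is an absolute $t_1>0$ such that, for every basis state, $\ln\varphi$ and $\ln\varphi_{cl}$ are analytic in $|t|\le t_1$. There they are bounded by $N$, and their difference is bounded by $N\hbar^2$.

**(B)** For every basis state and all $t>0$, $\ |\Delta|\le CN\hbar^2(1+t)^6$.

**(C)** Given $c_0,t_0>0$, there are $N_0$ and $\tau_0$ such that (4) and $N\ge N_0$ imply

$$|\Delta|\le C\hbar^2e^{-cN}t^{-2}\quad(t_0\le t\le\tau_0/\hbar),\qquad|\varphi_{cl}|\le Ce^{-cN}t^{-2}\quad(t\ge t_0).$$

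The first two moments of the two distributions agree. The third quantum moment is $\langle V^3\rangle+\langle V(H_0-E_m^0)V\rangle$. Only triangles of couplings contribute to $\langle V^3\rangle$, which therefore equals its classical value. By (3), $\langle S_j^xn_jS_j^x\rangle=-\hbar z_j/2$, so the second term is $-\hbar^2\Gamma/4$.

Cauchy's estimates and (A) now give, for $|t|\le t_1/2$,

$$\ln\varphi_{cl}=-\tfrac12\sigma^2t^2+O(N|t|^3),\qquad\ln\varphi-\ln\varphi_{cl}=-\tfrac{i}{24}\hbar^2\Gamma t^3+O(N\hbar^2t^4).\tag9$$

Choose $t_0=t_0(c_0)$ so small that both amplitudes are at most $e^{-\sigma^2t^2/4}$ in modulus on $[0,t_0]$. On this interval,

$$\Delta=-\tfrac i{24}\hbar^2\Gamma t^3e^{-\sigma^2t^2/2}+O\big(\hbar^2(Nt^4+N^2t^6)e^{-\sigma^2t^2/4}\big).\tag{10}$$

Fourier inversion gives

$$w_m-w_m^{cl}=\frac1{2\pi}\int e^{it(E-E_m^0)}\hat K(\delta t)\Delta(t)\,dt,$$

and only $|t|\le\tau_0/\hbar$ contributes. The remainder in (10) integrates to $O(\hbar^2N^{-3/2})$. By (C), the range $|t|\ge t_0$ contributes $O(\hbar^2e^{-cN})$. This proves (5). Since $|\Gamma|\le N$, the first bound in (6) follows.

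For the second bound we combine Esseen's smoothing and concentration inequalities [12] in the form

$$d_K\le C\int_0^T\frac{|\Delta|}{t}\,dt+\frac CT\int_0^T|\varphi_{cl}|\,dt.\tag{11}$$

With $T=\tau_0/\hbar$, the two terms are $O(\hbar^2/\sqrt N)$ and $O(\hbar/\sqrt N)$. This proves Theorem 1. ∎

For later use, note that (B) and (9) give, for every basis state and all $t>0$,

$$|\Delta|\le CN\hbar^2(t^3+t^6).\tag{12}$$

## VI. Two spins and other small systems

We turn to Theorem 2. Identify $|m+n\rangle$ with $e^{in\cdot\theta}$. By (3), $H$ is, near $I=z$, the Weyl quantization of $h(I,\theta)+O(\hbar^2)$. Here $h$ is the classical Hamiltonian and $I=z-i\hbar\partial_\theta$.

Cut off the interaction smoothly outside a fixed neighborhood of $z$. The Dyson series in $V$ is unchanged up to order $c/\hbar$, so the resulting error is exponentially small for $\tau=\hbar t\le\tau_0$. The short-time WKB construction [13] then gives

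$$\varphi(t)=\big\langle e^{-itS(\tau,\theta)/\tau}A(\tau,\theta;\hbar)\big\rangle_\theta+O(\hbar^\infty).$$

Here $\partial_\tau S=h(z-\nabla S,\theta)-E_m^0$ and $S(0,\cdot)=0$. The amplitude is smooth uniformly in $\hbar$, with $A(0,\cdot)=1$.

Write $S/\tau=v+\tau S_2+\tau^2S_3+O(\tau^3)$ and $\omega=\partial_Ih(z,\theta)$. Then $S_2=-\frac12\omega\cdot\nabla v$. At a critical point $\theta_c$ of $v$, with value $v_c$ and Hessian $\Lambda$, we have

$$S_2=0,\qquad\nabla S_2=-\tfrac12\Lambda\omega,\qquad S_3=\tfrac16\,\omega\cdot\Lambda\omega.$$

The nearby critical value of $S/\tau$ is therefore

$$v_c+\kappa_c\tau^2+O(\tau^3),\qquad\kappa_c=S_3-\tfrac12\nabla S_2\cdot\Lambda^{-1}\nabla S_2=\tfrac1{24}\,\omega\cdot\Lambda\omega.\tag{13}$$

Apply stationary phase [14] with large parameter $t$ and smooth parameter $\tau$. At $\tau=0$ the expansion is that of $\varphi_{cl}$. Hence $|\varphi_{cl}|\le Ct^{-N/2}$ and, for any $Q$,

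$$|\Delta|\le Ct^{-N/2}\big[\min(1,\hbar^2t^3)+\hbar t\big]+C_Qt^{-Q},\qquad1\le t\le\tau_0/\hbar.\tag{14}$$

Use (12) for $t\le\hbar^{-1/12}$, and (14) with $Q=12$ for larger $t$. Equation (11) then gives $O(\hbar^{2/3})$ for $N=2$ and $O(\hbar)$ for $N\ge3$. Plancherel's identity gives the $L^2$ bound.

For the lower bound let $N=2$. At $t=\lambda\hbar^{-2/3}$, with $\lambda$ in a compact subset of $(0,\infty)$, the same expansion reads

$$\Delta=t^{-1}\sum_cA_ce^{-itv_c}\big(e^{-i\kappa_c\lambda^3}-1\big)+o(t^{-1}),\qquad A_c\ne0.$$

The critical values are $0$ and $\pm J_{12}r_1r_2$. Each extreme value is taken at two points, which have the same $A_c$ and $\kappa_c$. At these points $\Lambda$ is a nonzero multiple of the identity and $\omega=B\pm\nabla_z(J_{12}r_1r_2)$. Thus $|\kappa_c|\ge|J_{12}|r_1r_2|B|^2/24$ for at least one extreme value $v_c$.

Take a smooth bump $\psi\ge0$ on $(0,\infty)$, supported where $|\kappa_c|\lambda^3<1$. Test $\mu_m-\mu_m^{cl}$ against

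$$f(E)=\int\psi(\lambda)\exp\big[-i\lambda\hbar^{-2/3}(E-E_m^0-v_c)\big]\,d\lambda.$$

The other critical values give oscillating integrals, which are $o(\hbar^{2/3})$. The chosen one gives

$$2A_c\,\hbar^{2/3}\int\psi(\lambda)\,\lambda^{-1}\big(e^{-i\kappa_c\lambda^3}-1\big)\,d\lambda.$$

This integral is bounded away from zero, because the imaginary part of its integrand has a fixed sign. The total variation of $f$ does not depend on $\hbar$, so $d_K\ge c\hbar^{2/3}$. ∎

The scale $\hbar^{2/3}$ is that of the Airy tails of Ref. [6].

Reference [2] uses symmetrized states. For these, $\varphi$ acquires an exchange term. If $|z_1-z_2|\ge c$, that term starts at order $c/\hbar$ in the Dyson series and is exponentially small for small $\tau_0$. Theorem 2 therefore applies to these states too.

## VII. Summary

We have proved the correspondence of Refs. [2,7] for individual basis states, at an energy resolution of order $\hbar$. For many spins the relative error of the LDOS has the optimal order $\hbar^2/\sqrt N$, and the same upper bound holds for the averaged EF. For two spins the cumulative LDOS converges at the exact rate $\hbar^{2/3}$.

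Chaos plays no role in the proofs. Agreement of these averaged profiles is therefore not, by itself, evidence that individual eigenfunctions are ergodic.

Two limitations remain. First, the proof gives a very large $N_0$ and a very small $\tau_0$, so it is not a numerical estimate for the short chains of Ref. [7]. Second, the many-spin bound on the unsmoothed distance $d_K$ is not shown to be optimal. Taking $\delta=\sqrt N$ in the example of Sec. III gives only $d_K\ge c\hbar^2/\sqrt N$.

## Appendix 1: Short times

A *word* $\mathsf w$ is an ordered product of $|\mathsf w|\ge1$ spin components, which may carry time labels. We write $\mathsf w\ni j$ if it contains site $j$. The following is a standard cluster expansion; compare Ref. [11].

**Lemma 1.** *Let $\Omega$ be a normalized linear functional on words that factorizes over sites, with $|\Omega(\mathsf w)|\le R^{|\mathsf w|}$. Let $X(s)=\sum c_{\mathsf w}(s)\,\mathsf w$ satisfy*

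$$\max_j\sum_{\mathsf w\ni j}(2eR)^{|\mathsf w|}\int|c_{\mathsf w}|\,ds\le\ln2.$$

*Then $Z=\Omega(\mathcal T\exp\int X)$ is nonzero and $|\ln Z|\le N$. The logarithm is analytic in any parameter on which the data depend analytically.*

*Proof.* Split each term of the Dyson series into connected families of words, two words being linked if they share a site. This gives $Z=\sum\prod\zeta(A)$, summed over collections of disjoint sets $A$ of sites.

Put $x_{\mathsf w}=(eR)^{|\mathsf w|}\int|c_{\mathsf w}|$. Exploring a connected family outward from $j$ shows that $\sum_{A\ni j}|\zeta(A)|e^{|A|}\le T_j-1$. Here $T$ is the limit of the iteration

$$T_j\leftarrow\exp\sum_{\mathsf w\ni j}x_{\mathsf w}\prod_{k\in\mathsf w}T_k,$$

started from $T=1$. By hypothesis every iterate is at most 2. Thus $\sum_{A\ni j}|\zeta(A)|e^{|A|}\le1$, which is the Kotecký–Preiss condition [15]. Under it, $\ln Z$ is an absolutely convergent sum over clusters, and those touching any one site contribute at most 1. ∎

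In the interaction picture, $S^x(s)=\frac12(S^+e^{i\hbar Bs}+S^-e^{-i\hbar Bs})$. For one spin,

$$\langle S^x(s_1)\cdots S^x(s_k)\rangle=2^{-k}\sum_{\text{closed walks}}e^{i\hbar B\sum_i\epsilon_is_i}\prod_{\text{up steps}}a(\nu)^2.\tag{15}$$

The walks have steps $\epsilon_i=\pm1$, and $\nu$ denotes the midpoint of a step.

Regard (15) as an entire function of $\hbar$ at fixed $z$. By (3) and reflection of the walks, it is even. At $\hbar=0$ it equals the classical moment $\langle(r\cos\theta)^k\rangle$. For complex $|s_i|\le1$ and $|\hbar|\le1/k$ it is bounded by $e(3/2)^k$. The Schwarz lemma shows that it differs from the classical moment by at most $C^k\hbar^2$. For physical $\hbar>1/k$, the same bound follows from $\|S^x(s)\|\le C$.

On each site now use the functional

$$\Omega_\xi=\Omega_{cl}+\xi\hbar^{-2}(\Omega_q-\Omega_{cl}),\qquad|\xi|\le2,$$

where $\Omega_q$ is given by (15). Lemma 1 applies, with an absolute $R$, to the interaction-picture series for complex $|t|\le t_1$. It gives $|\ln Z(t,\xi)|\le N$. We have $Z(t,0)=\varphi_{cl}$ and $Z(t,\hbar^2)=\varphi$, with $\hbar^2\le4/3$. The Schwarz lemma in $\xi$ proves (A).

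## Appendix 2: Decay of the survival amplitude

We need a slightly larger class of Hamiltonians,

$$H(s)=\sum_j\big[B_jS_j^z+b_j(s)S_j^x\big]+V.$$

The spins may have different sizes, the $B_j$ are arbitrary, and the $b_j$ are piecewise constant with $|b_j|\le2$. The $J_{jk}$ still obey (2). Let $U(s)$ be the propagator, and put

$$U=U(t),\qquad\tau=t\max_j\hbar_j(1+|B_j|).$$

**Proposition.** *Given $c_0,t_0,p>0$, there are $N_0,\tau_1,C,c>0$ such that (4), $N\ge N_0$, $t\ge t_0$ and $\tau\le\tau_1$ imply*

$$|\langle m|U|m\rangle|\le Ce^{-cN}t^{-p}.\tag{16}$$

We prove the bounds $e^{-cN}$ and $Ct^{-2p}$ separately. Their geometric mean gives (16).

### 1. Heisenberg operators

We use the commutator expansion of Ref. [8]. For $Y=\sum c_{\mathsf w}\mathsf w$ define

$$\|Y\|_1=\sum|c_{\mathsf w}|,\qquad\|Y\|_{loc}=\max_j\sum_{\mathsf w\ni j}|c_{\mathsf w}|.$$

The derivation $i[H(s),\cdot]$ replaces one spin component by a real combination of words of length one or two. On words of length at most $k$, it multiplies either norm by at most $4k\tau/t$. For the local norm, the introduction of a new site is controlled by (2).

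Suppose $Y$ contains words of length at most two. Iterating the equation of motion gives, for $s\le t$ and in both norms,

$$U(s)^\dagger YU(s)=Y+\sum_{k\ge1}Y_k,\qquad\|Y_k\|\le(k+1)(4\tau)^k\|Y\|.\tag{17}$$

The words in $Y_k$ have length at most $k+2$. For small $\tau$ the correction is thus $O(\tau)\|Y\|$, even with a fixed exponential weight on the length.

### 2. Exponential decay in $N$

This step is an operator form of Weyl differencing. Fix a small $\beta>0$. Let the $\beta_j$ be independent, equal to $0$ with probability $\frac12$ and to $\pm\beta$ with probability $\frac14$ each. Put $\mathcal R=\exp(i\sum_j\beta_jn_j/t)$. Then

$$\mathbb E\,\mathcal R=\prod_j\cos^2(\beta n_j/2t)\ge|m\rangle\langle m|.$$

Since $\mathcal R|m\rangle=|m\rangle$, it follows that

$$|\langle m|U|m\rangle|^2\le\mathbb E|Z|,\qquad Z=\langle m|U^\dagger\mathcal RU\mathcal R^\dagger|m\rangle.$$

Here $Z=\langle m|\mathcal T\exp(-i\int_0^tX\,ds)|m\rangle$, with

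$$X(s)=U(s)^\dagger\big[\mathcal RH(s)\mathcal R^\dagger-H(s)\big]U(s).$$

Let $\Phi_j=\bar b_j+\sum_kJ_{jk}S_k^x$, where the bar denotes the time average. By (17),

$$\int_0^tX\,ds=X_0+X_1,\qquad X_0=-\sum_j\beta_jS_j^y\Phi_j,\qquad\|X_1\|_{loc}\le C\beta(\beta+\tau).$$

Also by (17), Lemma 1 applies to $-i\lambda X$ for complex $|\lambda|\le c/\beta$. Taylor expansion in $\lambda$ gives

$$\ln|Z|=-\tfrac12\operatorname{Var}(X_0+X_1)+O(N\beta^3).$$

Words with disjoint supports are uncorrelated, so $\operatorname{Var}X_i\le2N\|X_i\|_{loc}^2$. In $X_0|m\rangle$, terms with different supports are orthogonal, and the pair $(j,k)$ has squared norm

$$J_{jk}^2\big[\tfrac14(\beta_j^2+\beta_k^2)r_j^2r_k^2+\tfrac12\beta_j\beta_k\hbar_j\hbar_kz_jz_k\big].$$

Put $\sigma_j^2=\frac14\sum_kJ_{jk}^2r_j^2r_k^2$, so that $\sum_j\sigma_j^2=2\sigma^2$. Since $\hbar_j\le\tau/t_0$, we obtain

$$|Z|\le\exp\Big[-\tfrac12\sum_j\beta_j^2\sigma_j^2+CN\beta^2(\beta+\tau)\Big].$$

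Average this using $(1+e^{-x})/2\le e^{-x/4}$ for $0\le x\le1$. The result is

$$\mathbb E|Z|\le\exp\big[-\tfrac14\beta^2\sigma^2+CN\beta^2(\beta+\tau)\big].$$

By (4), this is at most $e^{-cN}$ when $\beta$ and $\tau_1$ are small.

### 3. Integration by parts

We may now assume $t\ge1$. By (17),

$$U^\dagger n_jU=n_j+tG_j,\qquad G_j=S_j^y\Phi_j+O(\tau)$$

in the exponentially weighted norm $\|\cdot\|_1$. Replace each $\vec S_k$ in this series by a unit vector $\vec x_k$, and call the resulting real function $g_j$.

For a function $f$ on $(S^2)^N$, let $\|f\|_{(q)}$ be the largest sup norm of a derivative of order at most $q$ along the rotation fields of the spheres. A monomial of degree $k$ has norm at most $k^q$. Hence $\|g_j\|_{(q)}\le C_q$, independently of $N$.

We use coherent-state quantization [16]:

$$T(f)=\int f(x)\,|x\rangle\langle x|\prod_j\frac{(2l_j+1)\,d^2x_j}{4\pi}.$$

The map $T$ is positive, $T(1)=1$, and $\|T(f)\|\le\sup|f|$.

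For one spin, $|x\rangle\langle x|=[(1+\vec x\cdot\vec\sigma)/2]^{\otimes2l}$. Multiplying by Pauli matrices gives

$$L^a|x\rangle\langle x|=(lx^a+\mathcal V^a)|x\rangle\langle x|,\qquad\mathcal V^a=\tfrac12(\vec e_a-x^a\vec x+i\,\vec e_a\times\vec x)\cdot\nabla.$$

Since $\operatorname{div}\mathcal V^a=-x^a$, integration by parts yields the exact identities

$$S^aT(f)=T(x^af+\hbar D^af),\qquad[n,T(f)]=-iT(\partial_\theta f).\tag{18}$$

Here $D^a=(l+1-\hbar^{-1})x^a-\mathcal V^a$ is a first-order operator whose coefficients are bounded uniformly in $l$.

Apply (18) along a word of length $k$, from right to left. Stop expanding a term as soon as it contains $Q$ operators $D$. There are at most $k^Q$ stopped terms, and the unexpanded part of the word has operator norm at most 1. All losses are polynomial in $k$, so we can sum over words. Using $\hbar_j\le1/t$, we find

$$G_jT(f)=T(g_jf)+\sum_{q=1}^{Q-1}t^{-q}\,T(D_{j,q}f)+O\big(t^{-Q}\|f\|_{(Q)}\big).\tag{19}$$

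The operators $D_{j,q}$ do not enlarge supports, and $\|D_{j,q}f\|_{(k)}\le C_{k,q}\|f\|_{(k+q)}$.

Put $\mathcal F(f)=\langle m|UT(f)|m\rangle$. Since $n_j|m\rangle=0$,

$$0=\langle m|n_jUT(f)|m\rangle=-i\mathcal F(\partial_{\theta_j}f)+t\,\langle m|UG_jT(f)|m\rangle.\tag{20}$$

Fix $P$ sites, to be chosen below, and let $g$ be the vector of the corresponding $g_j$. Set $\epsilon=t^{-1/3}$. Call $f$ *admissible* if it is supported in $\{|g|\ge\epsilon\}$ and $\|f\|_{(q)}\le C_q\epsilon^{-q}$ for all $q$.

An admissible $f$ can be written as $\sum_jg_jf_j$, where $f_j=fg_j/|g|^2$ and $\epsilon f_j$ is admissible. Applying (19) and (20) to each $f_j$ gives

$$\mathcal F(f)=t^{-1/3}\mathcal F(\tilde f)+O(t^{-Q/3})$$

with $\tilde f$ admissible. After $Q$ iterations, $\mathcal F(f)=O(t^{-Q/3})$.

Take $f=\chi(g/\epsilon)$, where $0\le\chi\le1$ is smooth, vanishes on the unit ball, and equals 1 outside the ball of radius 2. Since $0\le T(1-f)\le1$, we have $|\mathcal F(1-f)|^2\le\langle m|T(1-f)|m\rangle$. Therefore

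$$|\langle m|U|m\rangle|\le C_Qt^{-Q/3}+\mathbb P(|g|\le2\epsilon)^{1/2},\tag{21}$$

where $\mathbb P$ is the Husimi distribution of $|m\rangle$.

### 4. Choice of sites

Put $\eta=4c_0$, and call a pair *strong* if $|J_{jk}|r_jr_k\ge\eta$. By (2), the other pairs contribute at most $\eta N/2$ to $4\sigma^2$. By (4), there are then at least $2c_0N$ strong pairs.

Each site belongs to at most $1/\eta$ strong pairs. For any $\gamma>0$, it has at most $1/\gamma$ couplings of size at least $\gamma$. For $N\ge N_0(P,\gamma,c_0)$, a greedy choice therefore gives $P$ disjoint strong pairs $(j_i,k_i)$ such that all couplings between different pairs are below $\gamma$. We use the sites $j_i$ in (21), and take $P$ divisible by 4.

Under $\mathbb P$ the azimuths are independent and uniform, and $(1+x_j^z)/2$ has the beta distribution with parameters $l_j\pm m_j+1$. The moments of order $q$ of $x_j^z-z_j$ are thus $O(\hbar_j^{q/2})$. Outside an event of probability $O(t^{-\infty})$, the transverse radii at the $2P$ chosen sites are at least $r_j/2$.

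Fix such a configuration and rotate both spins of pair $i$ about the $z$ axis by an angle $u_i$. These rotations preserve $\mathbb P$. Up to $O(\tau)$, the function $g_{j_i}$ is a trigonometric polynomial of degree two in $u_i$. Its second harmonic has amplitude at least $\eta/8$.

The operators $\partial^3+\partial$ and $\partial^4+\partial^2$ annihilate the lower harmonics. They map the second harmonic to two sinusoids in quadrature, with amplitudes at least $3\eta/4$. Hence, at every point, one of the first four $u_i$-derivatives of this polynomial has modulus at least $\eta/4$. Any derivative of $g_{j_i}$ involving a different variable $u_{i'}$ is $O(\gamma+\tau)$.

Divide the $u$-torus into cubes of a fixed small side. On each cube, for small $\tau$, every $i$ has an order $d\le4$ for which $|\partial_{u_i}^dg_{j_i}|\ge\eta/8$ throughout. At least $P/4$ indices share the same $d$. Freeze the other variables and apply Lemma 2 below to the functions $8g_{j_i}/\eta$, with $\gamma$ and $\tau_1$ small depending on $P$. We obtain

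$$\mathbb P(|g|\le2\epsilon)\le C\epsilon^{20^{-4}P/4}+O(t^{-\infty}).$$

For $P$ and $Q$ large, (21) is $O(t^{-2p})$. This proves the Proposition. ∎

## Appendix 3: A sublevel estimate

The next lemma is of van der Corput type [17]. We need its exponent to grow with the number of components.

**Lemma 2.** *For integers $d\ge0$ and $n\ge1$ there are $\gamma,C>0$ with the following property. Let $f=(f_1,\dots,f_n)$ be smooth on a box in $\mathbb R^n$ with sides at most 1. Suppose that $|\partial_i^df_i|\ge1$, and that all other derivatives of order $d$ of each $f_i$ are at most $\gamma$ in modulus. Then, for $0<\epsilon<1$, the set $A=\{\max_i|f_i|\le\epsilon\}$ has volume at most $C\epsilon^{20^{-d}n}$.*

*Proof.* For $d=0$ the set is empty. Assume the result for $d-1$, and put $\kappa=20^{-(d-1)}$ and $\lambda=1/256$. Let $M(\rho)$ be the largest volume of $A$ inside an axis-parallel cube of side $\rho\le1$. In such a cube, consider pairs of points $x,x+y\in A$.

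Suppose first that $|y_i|\ge\lambda\rho$ for a set $I$ of $\lceil n/2\rceil$ indices. Define

$$\tilde f_i(x)=\frac{2}{\lambda\rho}\big[f_i(x+y)-f_i(x)\big],\qquad i\in I.$$

If $\gamma\le\lambda/2n$, then $|\partial_i^{d-1}\tilde f_i|\ge1$. The other derivatives of order $d-1$ are at most $2n\gamma/\lambda$. For small $\gamma$, the induction hypothesis applies in the variables of $I$. Since $|\tilde f_i|\le4\epsilon/(\lambda\rho)$, these pairs have total measure at most $C(\epsilon/\rho)^{\kappa n/2}$.

For the remaining pairs, more than half of the $|y_i|$ are below $\lambda\rho$. Given $x$, the point $x+y$ lies in a union of at most $4^n\lambda^{-n/2}=\lambda^{-3n/4}$ cubes of side $\lambda\rho$.

Thus the volume $\mathsf v$ of $A$ in the cube satisfies

$$\mathsf v^2\le C(\epsilon/\rho)^{\kappa n/2}+\mathsf v\,\lambda^{-3n/4}M(\lambda\rho).$$

It follows that

$$M(\rho)\le C(\epsilon/\rho)^{\kappa n/4}+\lambda^{-3n/4}M(\lambda\rho).$$

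Iterate from side 1 down to side $\rho=\lambda^k$, and use $M(\rho)\le\rho^n$. This gives $M(1)\le C\rho^{-n}\epsilon^{\kappa n/4}+\rho^{n/4}$. Choosing $\rho$ comparable to $\epsilon^{\kappa/5}$ yields $C\epsilon^{\kappa n/20}$. ∎

## Appendix 4: Replacing one spin at a time

To prove (B) and (C) we use Lindeberg's replacement method. Let $\varphi_j$ be the amplitude in which the first $j$ spins are classical: $S_k^x$ is replaced by $r_k\cos\theta_k$, $S_k^z$ by $z_k$, and $\theta_k$ is averaged. Then $\varphi_0=\varphi$ and $\varphi_N=\varphi_{cl}$.

By (15), a classical spin is the limit $l_k\to\infty$ of a quantum one, term by term in the Dyson series. The Proposition, used with $c_0/3$, therefore covers these mixed systems, also after one spin is removed. In particular, it gives the bound on $\varphi_{cl}$ in (C).

Single out spin $j$ and drop its index. The Hamiltonian minus $E_m^0$ is $\mathcal A+\hbar Bn$, where

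$$\mathcal A=H_e+S^x\Phi,\qquad\|\Phi\|\le1,$$

and $H_e,\Phi$ act on the other spins. Define

$$F(\beta)=\langle e^{-it(\mathcal A+\beta n)}\rangle,\qquad u_s(x,y)=\langle e^{-i(t-s)(H_e+x\Phi)}e^{-is(H_e+y\Phi)}\rangle_e,\qquad u(x)=u_s(x,x).$$

Then $\varphi_{j-1}=F(\hbar B)$, $\varphi_j=\langle u(r\cos\theta)\rangle_\theta$, and $F(0)=\langle u(S^x)\rangle$. We claim that

$$|\varphi_{j-1}-\varphi_j|\le C\hbar^2\Big[\max_{k\le6}\sup|u^{(k)}|+t\sup|\partial_x\partial_yu_s|+\sup_{|\beta|\le\hbar}|F''|\Big],\tag{22}$$

where $|x|,|y|\le2$ and $0\le s\le t$. By Taylor's formula, it suffices to estimate $F(0)-\varphi_j$ and $\hbar F'(0)$.

**The term $F(0)-\varphi_j$.** We follow the idea of Hilb's asymptotic formula. The function $Y(\lambda)=\langle e^{i\lambda S^x}\rangle$ is the Wigner function $d^l_{mm}(\hbar\lambda)$. Its differential equation [18] can be written as

$$Y''+\frac{Y'}{\lambda}+r^2Y=\Big(\frac1\lambda-\hbar\cot\hbar\lambda\Big)Y'+z^2\tan^2\!\Big(\frac{\hbar\lambda}2\Big)Y.$$

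Since $|Y|\le1$ and $|Y'|\le\lambda$, the right side is $O(\hbar^2\lambda^2)$ for $0<\lambda\le1/\hbar$.

Let $\mathcal E=Y-J_0(r\lambda)$, with $J_0$ the Bessel function. The quantity $(\mathcal E'^2+r^2\mathcal E^2)^{1/2}$ vanishes at zero and grows at a rate at most $C\hbar^2\lambda^2$. Hence $|\mathcal E|\le C\hbar^2\lambda^4$. For $\lambda>1/\hbar$ this bound is trivial.

Now $J_0(r\lambda)=\langle e^{i\lambda r\cos\theta}\rangle_\theta$. Cut off $u$ smoothly outside $[-1,1]$ and expand it in plane waves. This gives the first term of (22).

**The term $\hbar F'(0)$.** In the eigenbasis of $S^x$, the operator $n$ is real, symmetric and tridiagonal. The state is a real vector $\psi$ with $n\psi=0$. Duhamel's formula gives

$$F'(0)=-i\int_0^tds\sum_{x,y}\psi_xn_{xy}\psi_y\,u_s(x,y).$$

By symmetry and $n\psi=0$, the sum equals

$$-\tfrac12\sum_{x\ne y}\psi_xn_{xy}\psi_y\big[u_s(x,x)+u_s(y,y)-u_s(x,y)-u_s(y,x)\big].$$

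Neighboring eigenvalues differ by $\hbar$, so the bracket is at most $\hbar^2\sup|\partial_x\partial_yu_s|$. Also, $\sum_{x\ne y}|\psi_xn_{xy}\psi_y|\le l+\frac12\le C/\hbar$. This gives the second term and proves (22).

**Proof of (B).** Derivatives of order $k$ of $u$ and $u_s$ are at most $t^k$. In the interaction picture with respect to $\beta n$, the generator for $F$ is

$$H_e+(S^x\cos\beta s-S^y\sin\beta s)\Phi.$$

For $|\operatorname{Im}\beta|\le(1+t^2)^{-1}$, its anti-Hermitian part is $O(t|\operatorname{Im}\beta|)$. So $F$ is bounded in this strip, and $|F^{(k)}|\le C_k(1+t^2)^k$ on the real axis. Summing (22) over $j$ proves (B).

**Proof of (C).** Take $p=16$ and $\tau_0=\tau_1/4$, and let $t_0\le t\le\tau_0/\hbar$. Put $\mathcal D=Ce^{-cN}t^{-16}$.

The Proposition bounds $u$ and $u_s$ by $\mathcal D$ for $|x|,|y|\le2$, since these are amplitudes in transverse fields $xJ_{jk}$ and $yJ_{jk}$. It also bounds $F$ by $\mathcal D$ for real $|\beta|\le\tau_1/2t$, an interval that contains $[-\hbar,\hbar]$.

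On an interval or square of side $R$, the Landau–Kolmogorov inequality states, in sup norms, that

$$\|\nabla^kf\|\le C\big(R^{-k}\|f\|+\|f\|^{1/2}\|\nabla^{2k}f\|^{1/2}\big).$$

Combined with the derivative bounds used for (B), it shows that the bracket in (22) is at most $Ct^6\mathcal D^{1/2}$. Summing over $j$ gives

$$|\Delta|\le CN\hbar^2e^{-cN/2}t^{-2},$$

which is (C). ∎
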